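# Two-homogeneous 4-colourings of cubic graphs beyond the bipartite case

Claude

*Autonomous unpublished manuscript*

**Abstract.** A proper colouring is *2-homogeneous* if every vertex sees exactly two colours on its neighbours. Lužar and Soták conjectured that all but finitely many connected bridgeless cubic graphs have such a colouring, and that four colours suffice whenever one exists. We prove that every connected bridgeless cubic graph has such a 4-colouring apart from one edge, which may be prescribed. We then remove this defect for all cubic graphs of girth at least 29, and for almost all cubic graphs.

## 1. Introduction

Lužar and Soták [6, Problems 5.1 and 5.2] made two conjectures.

- **A.** If a cubic graph has a 2-homogeneous colouring, it has one with at most four colours.
- **B.** Only finitely many connected bridgeless cubic graphs have no 2-homogeneous colouring.

Janicová, Madaras, Soták and Lužar [5] proved that six colours suffice for cubic bipartite graphs. Hao, Liu and Romaniello [4] recently reduced this to four. They also note that Brooks' theorem settles the claw-free case.

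Outside these classes even existence is in question. The graph $K_4$ has no 2-homogeneous colouring. Neither does any cubic graph containing a prism with one triangle edge subdivided [6]. To our knowledge, existence was not known for cubic graphs of large girth or for random cubic graphs, with any number of colours.

**Theorem 1.** *Let $G$ be a connected bridgeless cubic graph and $uv$ any edge. Then $G-uv$ has a proper 4-colouring in which every vertex other than $u,v$ sees exactly two colours.*

So no proper subgraph of a connected bridgeless cubic graph is an obstruction in the way the subdivided prism is. Recolouring $u$ gives a proper 4-colouring of $G$ itself in which all but at most four vertices see exactly two colours. The examples above show that neither the exceptional edge nor the bridgeless hypothesis can be dropped.

**Theorem 2.** *Every cubic graph of girth at least 29 has a 2-homogeneous colouring with at most four colours.*

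**Theorem 3.** *A uniformly random cubic graph on $n$ vertices has a 2-homogeneous colouring with at most four colours, with probability tending to 1 as $n\to\infty$.*

Thus both conjectures hold for large girth, and their conclusions hold for almost all cubic graphs. We do not settle them for all graphs with short cycles, and the theorem of [4] is not contained in ours.

The method is to treat three colours as the field $\mathbb F_3$ and to use the fourth to cut the graph apart. Section 3 shows that this works for all graphs with at least two missing edge-ends, except at one root. Section 4 removes the root when the girth is large. Section 5 uses an even cycle to create the missing edge-ends.

## 2. Good colourings

Graphs are finite, simple and subcubic unless stated otherwise. A *block* is a maximal 2-connected subgraph. Blocks are vertex-disjoint, and all edges outside them are bridges. A *pendant part* of a connected graph is one side of a bridge, and its *root* is its end of the bridge.

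The colours are $\mathbb F_3\cup\{\infty\}$; those in $\mathbb F_3$ are *finite*. Give each vertex $v$ an additional $3-\deg v$ imaginary neighbours of colour $\infty$. Call $v$ *satisfied* if its three neighbours carry exactly two colours, both different from the colour of $v$. A vertex of colour $\infty$ with three finite neighbours is satisfied exactly when their colours have nonzero sum.

A graph is *good* if some colouring satisfies every vertex. For a cubic graph, this is a 2-homogeneous colouring with at most four colours. If $\deg t\le2$, a *$t$-colouring* is a colouring that satisfies every vertex except possibly $t$, and in which $t$ is finite if $\deg t\le1$. Permuting the finite colours preserves both notions.

If $v$ and two of its neighbours are properly coloured, exactly two colours on the third neighbour satisfy $v$. They form the *list* of $v$. In a good colouring or a $t$-colouring, every vertex of degree at most 2 has a list, obtained by leaving one imaginary neighbour uncoloured. It is satisfied exactly when this list contains $\infty$. Hence a $t$-colouring of a graph $P$ is of one of three kinds:

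- $t$ is satisfied, so $P$ is good;
- $t$ has colour $\infty$ and degree 2, and $P-t$ is good;
- $t$ is finite, and its list consists of the other two finite colours.

**Lemma 4.** *Let $P$ be a pendant part of $H$ with root $x$, and suppose $P$ has an $x$-colouring. If $H-P$ is good, so is $H$. If $H-P$ has a $t$-colouring and $\deg_H t\le 2$, so does $H$.*

*Proof.* Let $xz$ be the bridge. The vertex $z$ is finite. We permute the finite colours of $P$. If $x$ has colour $\infty$, arrange that its list contains the colour of $z$. If $x$ is finite and $z\ne t$, arrange in addition that $x$ gets the finite colour in the list of $z$. This is possible because the permutations are 2-transitive on $\mathbb F_3$. If $z=t$, only the first requirement is needed. ∎

In particular, every tree with at least two vertices is good. So is every even cycle.

**Lemma 5.** *Let $f_i,\beta_i\in\mathbb F_3$ for $1\le i\le k$. If $k\le2$, or if $k=3$ and $\sum f_i\ne0$, then some permutation $\pi$ of $\mathbb F_3$ has $\pi(f_i)\ne\beta_i$ for all $i$.*

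*Proof.* Write $\pi(x)=\varepsilon x+\tau$ with $\varepsilon=\pm1$. We need $\tau\ne\beta_i-\varepsilon f_i$ for all $i$. If this is impossible, then $k=3$ and these three values are distinct for both signs. Their sum is then zero for both signs, so $\sum f_i=0$. ∎

**Lemma 6.** *Let $Y$ be an independent set of degree-3 vertices of $H$. Suppose $H-Y$ has a good colouring, or a $t$-colouring where $\deg_H t\le2$. Let $K$ be a union of components of $H-Y$ in which each $y\in Y$ has one or two neighbours, and let $f_y\in\mathbb F_3$ be their average colour. If $|Y|\le2$, or if $|Y|=3$ and $\sum f_y\neq0$, then $H$ has a colouring of the same kind.*

*Proof.* Colour $Y$ with $\infty$. Each $y$ forbids one value of $f_y$. Permutations of $\mathbb F_3$ are affine and so commute with averaging. Apply Lemma 5 to the colours of $K$. ∎

We say that *$K$ pays for $Y$*.

## 3. Colouring all but one vertex

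A graph is *sparse* if every nonempty vertex set $X$ spans at most $(3|X|-2)/2$ edges. Every proper subgraph of a 2-connected subcubic graph is sparse.

**Theorem 7.** *A connected sparse graph has a $t$-colouring for every vertex $t$ of degree at most 2.*

Theorem 1 follows by taking $t=u$ in $G-uv$. Lemma 4 also gives the following.

**Corollary 8.** *A connected sparse graph with a good pendant part or a good block is good.*

*Proof of Theorem 7.* Let $(H,t)$ be a counterexample with fewest vertices. The theorem and the corollary hold for all smaller graphs. By Lemma 4, $H$ is 2-connected, so $\deg t=2$. It is not a cycle, since then we could colour $t$ with $\infty$.

Let $T$ be the triangle containing $t$ if there is one, and otherwise let $T=\{t\}$. Put $R=H-T$. Exactly two edges join $T$ to $R$.

### Step 1. $R$ is 2-connected.

If $R$ is a tree, it is a path and $T$ is a triangle $txy$. Colour $y$ with $\infty$ and 2-colour the path $H-y$.

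Otherwise, if $R$ is not 2-connected, it has a bridge $ab$ with $b$ on a cycle of $R$. Its sides $Z\ni a$ and $Z'\ni b$ each contain one neighbour of $T$, say $k$ and $k'$, and $k'\ne b$. Take a $k$-colouring of $Z$ and a $k'$-colouring of the connected graph $Z'-b$. Colour $b$ with $\infty$. Let $L,L'$ be the lists of $k,k'$.

If $T=\{t\}$, we can colour $T$ whenever $L\cap L'\ne\emptyset$. If $T$ is a triangle, we can colour it whenever $L\ne L'$. To see this, discard a colour used on neither $k$ nor $k'$. Give their neighbours in $T$ distinct remaining colours from $L$ and $L'$, and give $t$ the last remaining colour.

In either case only one value of $L$ is excluded. Under the six permutations of the finite colours of $Z$, the list $L$ takes three values, twice each. So at most two permutations fail at $T$, and two fail at $b$. Any other gives a $t$-colouring, a contradiction.

### Step 2. If $y\in R$ has degree 3 in $H$, then $H-y$ has no good pendant part that lies in $R$ and contains no neighbour of $t$.

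Take a maximal such part $K$, attached to the vertex $z$. As $H$ is 2-connected, $y$ has one or two neighbours in $K$.

If $z$ lies on a cycle of $H-y$, then $z$ is not adjacent to $y$, and $H-y-z-K$ is connected. It has a $t$-colouring, and $K$ pays for $\{y,z\}$.

So every edge of $H-y$ at $z$ is a bridge. The one leading towards $t$ cuts off a larger part of $R$, which is good by Corollary 8. By maximality, $T=\{t\}$ and this bridge is $zt$. Since $R-y$ is connected, $y$ is the other neighbour of $t$. As $t$ lies in no triangle, $R-y-z$ has two components $K,K'$. Each has one edge to $y$ and one to $z$.

Let $r\in K'$ be adjacent to $z$, and take an $r$-colouring of $K'$. If $r$ has colour $\infty$, then $K'-r$ pays for $\{y,r\}$. Otherwise colour $z$ with 0. Permute the colours of $K$ and $K'$ so that their roots are satisfied and have colours 1 and 2. Colour $y$ with $\infty$, and give $t$ a colour in $\{1,2\}$ that satisfies $y$.

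### Step 3. Passing to a 3-edge-connected graph.

A *2-pole* is a connected induced subgraph of $R$ joined to the rest of $H$ by exactly two edges. The graph $R$ is a 2-pole. By Step 1, no other 2-pole has a neighbour in $T$.

No 2-pole other than $R$ is good. Indeed, take a maximal one and an outside neighbour $y$. If $\deg y=3$, Step 2 is contradicted. If $\deg y=2$, adding $y$ gives a larger good 2-pole, which has a bridge and so is not $R$. In particular, no two degree-2 vertices of $H$ are adjacent.

Let $B$ be a minimal 2-pole with at least two vertices. A bridge would split it into two single vertices, so $B$ is 2-connected. Let $u,v$ be its two vertices with an outside neighbour, and put $O=H-B$. The graph $O$ is connected.

*$B$ contains a vertex of degree 2 in $H$.* If $B=R$, this follows from sparsity. Otherwise suppose it fails, and take a $u$-colouring of $B$. For each of $u,v$, its colour together with its list forms a set of three colours. These two sets intersect. All other vertices of $B$ have three real neighbours, so we may permute all four colours to put $\infty$ in both sets. There are three cases.

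- If neither $u$ nor $v$ has colour $\infty$, then $B$ is good.
- If only one does, say $u$, then $B-u$ is good, contrary to Step 2.
- If both do, then $B-u-v$ pays for $\{u,v\}$.

Each case is a contradiction.

Form a cubic multigraph $Q$ from $B$ by adding an edge $f=uv$ and suppressing the vertices of degree 2. Each edge of $Q-f$ carries at most one suppressed vertex; call it *marked* if it carries one. At least one edge is marked. By the minimality and 2-connectivity of $B$, the multigraph $Q$ is 3-edge-connected.

If $B-u$ is good, Step 2 gives a contradiction unless $O=\{t\}$. We use this in three small cases. In each, we give a good colouring of $B-u$ and a colour for $t$ that, when $O=\{t\}$, satisfies both $v$ and the vertex $u$ coloured $\infty$.

The first case is that $Q$ has two vertices. Colour $v$ with 0 and the suppressed vertices with 1. If $O=\{t\}$, there are two suppressed vertices because $t$ lies in no triangle, and we colour $t$ with 2.

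So $Q$ is simple and 3-connected. Recall that each side of a 3-edge-cut in such a graph is a single vertex or is 2-connected, and in the latter case it meets the cut in three distinct vertices. Next,

$$B-u-v\text{ is not good,}\tag{1}$$

since otherwise $O$ pays for $\{u,v\}$. Hence $Q\ne K_4$. Moreover,

$$\text{no common neighbour of $u,v$ in $Q$ is incident with a marked edge.}\tag{2}$$

Such a vertex and its adjacent suppressed vertices would form a good pendant part of the connected graph $B-u-v$.

### Step 4. Cutting out a star.

In Steps 4–6 we cut out a tree $K$ by colouring three vertices with $\infty$. When we *cut along* an edge of $Q$ leaving $K$, its suppressed vertex, if any, becomes a leaf of $K$, and its far end gets colour $\infty$. Cutting along $f$ from $u$ has a special meaning, in which $v$ stays in the remaining graph.

- Suppose $O\ne\{t\}$. Walk from $u$ into $O$ up to the first vertex $o$ of degree 3. Treat $o$ as the far end, and the vertex passed, if any, as the suppressed vertex. It is not $t$. The other two edges at $o$ lie on a cycle of $O$, since $H$ has no bridge. So the rest of $O$ is connected, contains $t$, and is attached to $v$.
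- Suppose $O=\{t\}$. Treat $t$ as the suppressed vertex, and give the remaining graph a $v$-colouring instead of a $t$-colouring. If the list of $v$ consists of finite colours, it forbids one colour on $t$, just as a far end coloured $\infty$ would. If the list contains $\infty$, colour $t$ with $\infty$. Only two conditions then remain. In every application $K-t$ is a tree with at least two vertices, so it meets them by Lemma 5.

The *star reduction* at a vertex $a$ incident with a marked edge cuts along all three edges at $a$. Colour $a$ with 0 and the leaves of $K$ with 1, except that a third leaf gets 2. The far ends see $(0,0,1)$, $(0,1,1)$ or $(1,1,2)$. Each triple has nonzero sum, so $K$ pays for them if they are independent.

Call a triangle of $Q$ *ordinary* if it avoids the edge $f$. If $u$ lies in no ordinary triangle, its two neighbours other than $v$ are nonadjacent. Deleting them and $u$ leaves $Q$ connected, by 3-connectivity. The star reduction therefore shows:

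$$\text{if $u$ or $v$ meets a marked edge, then it lies in an ordinary triangle.}\tag{3}$$

### Step 5. No marked edge meets an ordinary triangle.

Suppose one meets $\Delta=xyz$. The outside neighbours $x',y',z'$ are distinct, and $Q-\Delta$ is 2-connected. Call $x$ *usable* if $f\in\{yy',zz'\}$ or $y'z'\notin E(Q)$, and similarly for $y,z$.

*The prism.* If two vertices are unusable, $Q$ is a prism with $f$ in its other triangle $uvw$. Label the rungs $ux,vy,wz$. By (2) and (3), only edges of $\Delta$ are marked. By (1) and Corollary 8, the subdivided $\Delta$ is an odd cycle, so exactly two edges are marked. By symmetry, $xz$ carries a vertex $p$, and $xy$ or $yz$ carries a vertex $q$. This is the second small case. Use the colours

$$u=y=\infty,\qquad x=z=v=0,\qquad p=w=t=1,$$

with $q=1$ if $q$ is on $xy$, and $q=2$ otherwise.

So at most one vertex of $\Delta$ is unusable.

*The reduction at a usable vertex $x$.* Cut along $yy'$ and $zz'$, and colour $x$ with $\infty$. Here $K$ is the tree formed by $y,z$ and the suppressed vertices on $xy,xz,yz,yy',zz'$. The remaining graph is connected. This follows from the 3-connectivity of $Q$, or from the 2-connectivity of $Q-\Delta$ if we cut along $f$. Colour it by minimality.

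Let $\xi_y$ and $\eta_y$ be the vertices of $K$ nearest to $x$ on $yx$ and to the far end on $yy'$, respectively. Either may be $y$ itself. For a good colouring $c$ of $K$, put $\delta_y=c(\eta_y)-c(\xi_y)$, and define $\delta_z$ likewise. Since $1/2=-1$ in $\mathbb F_3$, Lemma 6 applies if $\delta_y+\delta_z\ne0$.

Let $s_{xy}\in\{0,1\}$ count the suppressed vertices on $xy$, let $o_x$ count those on $xx'$, and so on. For $f$ we use the convention of Step 4. Call $x$ *solvable* if one of the following holds.

**(a)** $s_{xy}=o_y=1$, or $s_{xz}=o_z=1$. In the first case, $\xi_y,\eta_y$ are leaves at $y$. Colour the rest of $K$ so that $y$ has colour 0 and its third neighbour has colour 1. The two leaves may be coloured $(1,2)$, $(2,1)$ or $(2,2)$, so $\delta_y$ is arbitrary.

**(b)** Condition (a) fails, and
$$(o_y-s_{xy})-(-1)^{s_{yz}}(o_z-s_{xz})\ne0\quad\text{in }\mathbb F_3 .$$
Then $K$ is a path, and this expression is $\delta_y+\delta_z$ for its 2-colouring with colours $0,1$ in which $y$ gets 0.

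**(c)** No edge of $\Delta$ is marked, and $o_y=o_z=1$. Here we recolour $x$ with the finite colour in the list of its outside neighbour, or with any different finite colour if that neighbour is $t$. Give $y,z$ the other two finite colours. Each of $\eta_y,\eta_z$ now has two available colours, and one of them satisfies its far end.

So no vertex is both usable and solvable. We now list solvable vertices.

- No edge of $\Delta$ is marked. Then $o_x=1$, say, and $y,z$ are solvable.
- Only $xy$ is marked in $\Delta$. Then $x,y$ are solvable.
- All three edges are marked. Then all three vertices are solvable.
- Exactly $xy,xz$ are marked in $\Delta$. Then $y$ is solvable if $o_x=1$ or $o_z=0$; $z$ is solvable if $o_x=1$ or $o_y=0$; and $x$ is solvable if $o_y=1$ or $o_z=1$.

Only one possibility remains: $s_{xy}=s_{xz}=o_y=o_z=1$, $s_{yz}=o_x=0$, and $x$ is unusable. In this case take a $t$-colouring of the connected graph $H-K-x-y'$, and colour $x,y'$ with $\infty$. Then assign finite colours as follows.

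1. Give $\eta_z$ the finite colour in the list of $z'$, and give $z$ the colour of $z'$.
2. Give $\eta_y$ a colour that satisfies $y'$ and differs from that of $z$. Give $y$ the third colour.
3. Give $\xi_z$ a finite colour in the list of $z$.
4. Give $\xi_y$ the colour of $z$ or of $\eta_y$, chosen to satisfy $x$.

This is a $t$-colouring of $H$, which completes Step 5.

### Step 6. Conclusion.

Let $ac$ be a marked edge. By (2), (3) and Step 5, neither $a$ nor $c$ is an end of $f$ or lies in a triangle. If $Q-N[a]$ is connected, the star reduction at $a$ applies. The same holds for $c$, so both graphs are disconnected.

Each component of $Q-N[a]$ is adjacent to all three neighbours of $a$. So there are exactly two components $C,C'$, each with three outgoing edges. Let $b\in C$ and $b'\in C'$ be adjacent to $c$. Suppose $C$ is not a single vertex. Then $C-b$ is connected and adjacent to both vertices of $N(a)\setminus\{c\}$. The same holds for $C'-b'$ unless it is empty. Thus $Q-N[c]$ is connected, a contradiction.

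Hence $C$ and $C'$ are single vertices, and $Q=K_{3,3}$. Label its sides $\{a,b,v\}$ and $\{c,d,u\}$. If $b$ meets a marked edge, the star reduction at $a$ leaves two components: a good tree containing $b$, and one containing $t$. So the reduction applies. The same holds with $d,c$ in place of $b,a$.

Thus only $ac$ is marked, say by $p$. This is the third small case. Use the colours

$$u=d=\infty,\qquad a=c=t=0,\qquad b=v=1,\qquad p=2 .$$

This final contradiction proves Theorem 7. ∎

## 4. Removing the root in large girth

Call a graph *exceptional* if it is an odd cycle, or a bipartite graph consisting of a cycle and one chord.

**Theorem 9.** *Let $H$ be 2-connected, not cubic, and of girth at least 29. Then $H$ is good or exceptional.*

*Proof.* Even cycles are good. A non-bipartite cycle with one chord is also good: colour one end of the chord with $\infty$, and 2-colour the remaining path. So a smallest counterexample $H$ is neither a cycle nor a cycle with one chord.

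A *branch vertex* has degree 3 in $H$. A *long thread* is a maximal path of degree-2 vertices with at least two vertices. By the girth bound,

$$\text{a cycle meeting no long thread has at least 15 branch vertices.}\tag{4}$$

Let $B$ be a connected proper induced subgraph that is not good, with $k$ outgoing edges. By Corollary 8 and minimality, all its blocks are exceptional. Contracting them gives a tree. Counting outgoing edges, every node of this tree has degree at least 2, and

$$\sum_{\text{nodes}}(\deg-2)=k-2.\tag{5}$$

A block of degree $d$ contains at most $d+2$ branch vertices.

*There is a long thread.* Otherwise apply the star reduction at a branch vertex adjacent to a vertex of degree 2. By the girth bound, its three far ends are distinct and independent, and the remaining graph has no isolated vertex. By Lemma 6, some remaining component is not good. It therefore has a block, and it has at most six outgoing edges. By (5), that block has at most eight branch vertices, contrary to (4).

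Now let $y$ be a branch vertex, and let $K_0$ be a good pendant part of $H-y$. Walk away from $K_0$ to the first vertex $z$ of degree 3 in $H-y$. Let $K$ consist of $K_0$ and the vertices passed. It is good by Lemma 4. If there is no such $z$, then $K=H-y$.

**Claim.** *If $z$ exists, then $B=H-y-z-K$ is connected and not good.*

If $B$ were good, $K$ would pay for $\{y,z\}$. Suppose $B$ has two components $B_1,B_2$, with $B_1$ not good. Each of $K,B_1,B_2$ then has exactly one edge to $y$ and one to $z$. Let $r_i\in B_i$ be adjacent to $z$, and take an $r_i$-colouring of $B_i$.

If some $r_i$ has colour $\infty$, then $H-y-B_i$ is good by Corollary 8, and $B_i-r_i$ pays for $\{y,r_i\}$. Otherwise colour $y$ with $\infty$ and $z$ with 0. Permute the colours of $K$ and $B_2$ so that their roots are satisfied and have colours 1 and 2. Since $B_1$ is not good, the list of $r_1$ consists of the two other finite colours. So two translates of the colouring of $B_1$ satisfy both $r_1$ and $z$. One of them satisfies $y$. This proves the claim.

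Apply the claim with $K_0$ a long thread adjacent to $y$. Then $z$ exists, since otherwise $H$ is a cycle with one chord. A second long thread adjacent to $y$ would be a good pendant part of $B$, which is impossible. So every branch vertex is adjacent to at most one long thread.

Deleting all long threads therefore leaves a graph of minimum degree at least 2. By (4), some cycle has at least 15 branch vertices. We show that none does.

A *bead* is an exceptional induced subgraph with exactly two outgoing edges. Its *ports* are the ends of these edges in it. A bead minus a port is good, because it is a path or has an even cycle as a block.

Suppose $H$ has no bead, and apply the claim to a long thread. The graph $B$ has at most four outgoing edges, so by (5) it has at most two blocks. Its cycle rank is at most 4, and hence that of $H$ is at most 7. So $H$ has at most 12 branch vertices.

Suppose instead that $D$ is a bead with port $y$, and take $K_0=D-y$. If $z$ does not exist, $H$ has at most four branch vertices. Otherwise $B$ has three outgoing edges. By (5), its tree has one node $J$ of degree 3, and all other nodes have degree 2. So $H$ consists of $z$ and $J$, joined by three chains of beads and degree-2 vertices.

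No chain contains two beads. Otherwise orient the chain and delete the entry ports of two of its beads. Each of the two resulting components is a bead minus a port, or has one as a pendant part. So both are good, and Lemma 6 makes $H$ good.

A cycle uses at most two of the chains. It therefore has at most $1+5+4+4=14$ branch vertices, a contradiction. ∎

## 5. Closing along an even cycle

The next lemma follows the proof of the list version of Brooks' theorem [3]: colour greedily towards an even cycle.

**Lemma 10.** *Let $G$ be cubic, and let $X=I\sqcup W$ induce a connected subgraph. Assume that:*

1. *$I$ is independent, and each vertex of $W$ has two neighbours in $I$ and one in $W$;*
2. *$G-X$ is good;*
3. *$G[X]$ contains an even cycle $C$, and no vertex of $I\setminus C$ has two neighbours on $C$;*
4. *$C$ has no chord, or has exactly one, which joins $I$ to $W$ and splits $C$ into two odd cycles.*

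*Then $G$ is good.*

*Proof.* Take a good colouring of $G-X$, and colour $I$ with $\infty$. It suffices to give $W$ finite colours so that adjacent vertices of $W$ differ and the neighbour sum at each vertex of $I$ is nonzero. Each vertex of $W$ occurs in three of these conditions. Each condition forbids one value for the last of its vertices to be coloured.

Colour $W\setminus C$ in order of decreasing distance from $C$ in $G[X]$. At its turn, each vertex shares a condition with an uncoloured vertex. So at most two values are forbidden.

Let $w_1,\dots,w_m$ be the vertices of $W\cap C$ in cyclic order, with unknown colours $c_i$. The conditions not belonging to an edge or an $I$-vertex of $C$ leave at least two values for each $c_i$. If there is no chord, the remaining conditions say that

$$P=\prod_{i=1}^m(c_i+s_ic_{i+1}+b_i)\ne0 .$$

Here indices are cyclic, the $b_i$ are constants, and $s_i=(-1)^{d_i}$, where $d_i\in\{1,2\}$ is the length of the arc from $w_i$ to $w_{i+1}$. The coefficient of $c_1\cdots c_m$ in $P$ is $1+\prod s_i=2$.

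If there is a chord, number the vertices so that it joins $w_j$ to the $I$-vertex between $w_m$ and $w_1$. The last factor gains the term $c_j$. The coefficient then gains $s_j\cdots s_{m-1}$. This equals $-1$, because the arc from $w_j$ to $w_m$ is odd. So the coefficient is 1.

The Combinatorial Nullstellensatz [1] says that a polynomial of degree $m$ with nonzero coefficient of $c_1\cdots c_m$ cannot vanish on a product of $m$ two-element sets. This gives the required colouring. ∎

We obtain $X$ by *decorating* a subgraph $F$. Choose a set $I_0\subseteq V(F)$ that contains all vertices whose degree in $F$ is not 2, and that cuts $F$ into paths of length 2 or 3. Put $I_0$ in $I$.

- For a path of length 3, put its two inner vertices in $W$, and their third neighbours in $I$.
- For a path of length 2, put its inner vertex $w$ and the third neighbour $w'$ of $w$ in $W$. Put the other two neighbours of $w'$ in $I$.

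### Proof of Theorem 2

We may assume that $G$ is connected.

**Graphs with a bridge.** Every block has a proper 4-colouring in which its degree-3 vertices see exactly two colours. If the block has at least two vertices of degree 2, this follows from Theorem 7. If it has only one, it follows from Theorem 9. Colour the vertices outside blocks arbitrarily. At each vertex incident with bridges, prescribe colours for their other ends that would satisfy it. Now go through the tree of bridges, permuting the four colours of each new part so that the two prescriptions on its connecting bridge are met.

**Bridgeless graphs.** Let $C$ be a shortest even cycle, of length $2k\ge30$. An *ear* is a path with distinct ends on $C$ and with no edge or inner vertex on $C$. Call it *even* or *odd* according to the parity of the two cycles it forms with $C$. By the choice of $C$, an even ear has length at least $k\ge15$.

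Consider a tree that meets $C$ exactly in three of its leaves. The three ears in it cannot all be odd, as their lengths have even sum and $C$ is bipartite. Therefore

$$\text{every such tree has at least 15 edges.}\tag{6}$$

*There is at most one ear of length at most 5.* Suppose there are two. Both are odd. If they intersect, their union is a tree by the girth bound, contrary to (6). If they are disjoint and their ends do not alternate on $C$, substitute them for two disjoint arcs of $C$. These arcs have length at least 24, so we get a shorter even cycle. If their ends alternate, the two cycles using both ears are even. Their total length is at most $2k+20<4k$, so one is shorter than $C$.

Decorate $C$, choosing $I_0$ as follows. If the short ear exists and has length at least 2, put both its ends in $I_0$. If it is a chord, put one end in $I_0$, and make the other an inner vertex of a path of length 3. These choices are possible because every integer at least 2 is a sum of 2s and 3s.

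The decoration attaches trees of depth at most 2 to vertices of $C\setminus I_0$. An unintended coincidence or adjacency within $X$ involving these trees would give a cycle of length at most 5, or an ear of length at most 5 with an end outside $I_0$. The only possibility is the chord just described. Hence conditions 1, 3 and 4 of Lemma 10 hold.

It remains to check condition 2. Suppose a component $B$ of $G-X$ is not good. We find in $B$ a tree on at most six vertices with three edges to $I$.

This is immediate if $B$ is a single vertex. Otherwise, by Corollary 8 and Theorem 9, all blocks of $B$ are exceptional, and every pendant tree is a single leaf. Delete the leaves and take an end-block of what remains. It has a spanning cycle of length at least 29. Apart from at most two chord ends and one cut vertex, each vertex of this cycle is adjacent to $I$ or to a leaf of $B$. Choose three consecutive such vertices, together with their leaves. They form the required tree.

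Extend the three edges through the decoration to $C$, using at most two more edges each. The resulting graph has at most $5+3+6=14$ edges. By the girth bound it is a tree, meeting $C$ in three leaves. This contradicts (6).

So $G-X$ is good, and Lemma 10 completes the proof. ∎

## 6. Random cubic graphs

We write a.a.s. for "with probability tending to 1". A random cubic graph $G$ on $n$ vertices a.a.s. has the following properties.

1. It is 3-connected [7].
2. Every set $S$ with $|S|\le n/2$ has at least $\gamma|S|$ outgoing edges, for an absolute constant $\gamma>0$ [2].
3. No subgraph on at most $\sqrt n$ vertices has average degree at least $12/5$.

For the third, the first-moment bound in the pairing model is $\sum_{s\le\sqrt n}\big(O((s/n)^{1/5})\big)^s=o(1)$.

We also use the contiguity theorem for Hamilton cycles [7, Section 4]. Take a random Hamilton cycle and a random perfect matching, conditioned to be edge-disjoint. Any property that holds a.a.s. for their union holds a.a.s. for $G$. The conditioning event has probability bounded away from zero, so we may ignore it.

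**Lemma 11.** *A.a.s. $G$ contains a subdivision $F$ of the triangular prism with $O(n^{0.35})$ vertices, whose branch vertices are at distance at least 10 in $F$, and such that the vertices within distance 3 of $F$ induce $F$ with trees attached.*

*Proof.* Fix the Hamilton cycle and put $m=\lceil n^{0.35}\rceil$. In this proof, intervals and closeness refer to this cycle. Take an interval $J$ of $16m$ vertices containing intervals $J_1,\dots,J_8$ in order, each of $m$ vertices and separated by gaps of $m$.

Expose the matching partners of $J$. Since $m^2/n\to0$ and $m^5/n^2\to0$, union bounds show that a.a.s.:

- no partner is within $3m$ of $J$;
- no two partners are within 10 of each other;
- no three partners lie in an interval of length $3m$.

Partition the cycle into intervals of between $m/2$ and $m$ vertices. For $i\le4$, the partners of $J_i$ a.a.s. occupy at least $m/2$ of these. Given this, each successive partner of $J_{i+4}$ falls in an occupied interval with probability $\Omega(m^2/n)$. So some partner does, with probability $1-\exp(-\Omega(m^3/n))=1-o(1)$.

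We thus obtain four disjoint paths, the $i$th joining some $v_i\in J_i$ to some $v_{i+4}\in J_{i+4}$. Each consists of two matching edges and an arc of length at most $m$. Together with the subpath of $J$ from $v_1$ to $v_8$, they form a subdivided prism $F$ with branch vertices $v_2,\dots,v_7$.

Finally, expose the remaining partners of the vertices at graph distance at most 3 from $F$. There are $O(m)$ exposures. Each lands within 10 of $J$, of $F$, or of a previously reached vertex with probability $O(m/n)$. A.a.s. none does, which gives the last assertion. ∎

### Proof of Theorem 3

Assume properties 1–3, and take $F$ as in Lemma 11. Let $w$ be a branch vertex of $F$, and let $x$ be a neighbour of $w$ in $F$. The graph $F-w-x$ is connected. It contains two vertices joined by three internally disjoint paths, and hence an even cycle. Decorate it to obtain $X$. By Lemma 11, conditions 1, 3 and 4 of Lemma 10 hold.

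Again by Lemma 11, the graph $G'=G-X-w-x$ has minimum degree at least 2, and its degree-2 vertices are pairwise nonadjacent. So every component has average degree at least $12/5$, and therefore more than $\sqrt n$ vertices. Only $O(n^{0.35})$ edges leave $G'$, so property 2 shows that $G'$ is connected for large $n$.

Hence $G-X$ is connected. It is sparse by property 1, and the edge $wx$ is a good pendant part of it. By Corollary 8, $G-X$ is good. Lemma 10 now shows that $G$ is good. ∎

## References

[1] N. Alon, Combinatorial Nullstellensatz, *Combin. Probab. Comput.* 8 (1999), 7–29.

[2] B. Bollobás, The isoperimetric number of random regular graphs, *European J. Combin.* 9 (1988), 241–244.

[3] P. Erdős, A. L. Rubin and H. Taylor, Choosability in graphs, *Congr. Numer.* 26 (1980), 125–157.

[4] R.-X. Hao, J. Liu and F. Romaniello, On 2-homogeneous colourings of cubic bipartite graphs, arXiv:2611.16649 (2026).

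[5] M. Janicová, T. Madaras, R. Soták and B. Lužar, From NMNR-coloring of hypergraphs to homogenous coloring of graphs, *Ars Math. Contemp.* 12 (2017), 351–360.

[6] B. Lužar and R. Soták, Homogeneous coloring of cubic graphs, in A. Onderko (ed.), *Open problems of the 33rd Workshop on Cycles and Colourings*, arXiv:2511.02892 (2025).

[7] N. C. Wormald, Models of random regular graphs, in *Surveys in Combinatorics 1999*, Cambridge University Press, 239–298.
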